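\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Community Detection in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that communities in a sparse random network of $N$ nodes can be
inferred in time $O(N)$, with no logarithmic factor, whenever the mean degree
$z$ and the correlation $\lambda$ across an edge obey $z\lambda^4>1$. The
algorithm comes arbitrarily close to the accuracy of belief propagation. This
accuracy is optimal for two communities, and for any number of communities if
$z$ is large enough.
\end{abstract}
\maketitle

Community detection asks for the hidden groups of a network, given only its
edges. Hastings \cite{hastings} posed it as inference in the random model
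behind the four groups test \cite{ng}, and solved it numerically by belief
propagation. He argued from phase ordering that, for $N$ nodes of mean degree
$z$, the time needed would be $zN\log(N)^{\alpha}$ for some exponent $\alpha$.

Much is now known about this problem. Let $\lambda$ be the correlation between
the labels at the two ends of an edge. Decelle et al.\ \cite{dkmz} predicted
that efficient algorithms beat a random guess when $z\lambda^2>1$. This was
proved for two communities in \cite{mass,mns18,blm}, and for any number by Abbe
and Sandon \cite{as18}, whose algorithm takes time $O(N\log N)$. A rough guess
can be raised to the accuracy of belief propagation \cite{mns16}, which is
optimal for two communities \cite{yp} and, at strong signal, for more
\cite{cs,gp}. Recently, Hopkins et al.\ \cite{hopkins} reached the optimal
two-community accuracy in nearly linear time, even with corrupted edges.

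The logarithm, however, has remained. It is spent on breaking the permutation
symmetry of the labels. Typical nodes are a distance of order $\log N$ apart,
and a bounded number of local sweeps cannot make them agree \cite{kms}. Linear
time is possible in dense networks \cite{ck}, but at fixed $z$, with edges
present between communities, we know of no earlier algorithm that provably
beats a random guess in time $o(N\log N)$.

In this work we remove the logarithm when $z\lambda^4>1$. We break the symmetry
using disjoint breadth-first searches, which we call probes. A few deep probes
are labeled by brute force. They label a larger number of slightly shallower
probes, which label a still larger number, and so on. The costs form a
geometric series, and no adjacency list is read twice. A fixed number of sweeps
then finishes the job.

Several ingredients come from earlier work. Counting edges between the
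neighborhoods of two nodes is the sphere comparison of Abbe and Sandon
\cite{as15}, where a fourth-power condition also appears. They compare every
node with a few reference nodes, in time $N^{1+c}$ with $c>0$ at fixed
parameters. Related collision counts underlie sublinear clustering oracles
\cite{gklms}. Enlarging a labeled set in stages is used in \cite{ck}, and
roots of large degree in \cite{mns18}. Our last step, which randomly rounds
nonbacktracking sums to start belief propagation, follows \cite{mns16,hopkins}.
What is new is the cascade through all length scales, and the control of the
bias that each probe leaves in the rest of the network.

We first state the result and describe the cascade. We then prove that the
cascade works, analyze the final sweeps, and discuss consequences and
limitations.

{\it Inference Problem---}
Fix $q\ge2$, $z>0$ and $-1/(q-1)<\lambda<1$. Each node $i$ receives an
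independent uniform label $\sigma_i\in\{1,\dots,q\}$. Nodes with labels $a,b$
are joined, independently, with probability
\be
p_{ab}=\frac{qz}{N}P_{ab},\qquad
P_{ab}=\lambda\delta_{ab}+\frac{1-\lambda}{q}.
\ee
We write $p_{in}$ for the diagonal value of $p_{ab}$ and $p_{out}$ for the
other value. The accuracy of an estimate is the fraction of correct labels,
maximized over the $q!$ ways of naming the communities.

Near a typical node the network looks like the following {\it ideal tree}. The
root has a uniform label, and a node with label $a$ has independent
Poisson$(zP_{ab})$ numbers of children with each label $b$. Suppose we see the
shape of the first $T$ generations and, for each node of generation $T$, an
independent noisy label $\xi$ with
\be
\label{channel}
\Pr(\xi=b\mid\sigma=a)=\theta\delta_{ab}+(1-\theta)/q .
\ee
Belief propagation computes the most likely root label exactly. Let
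$\cA_T(\theta)$ be the probability that this label is correct, and put
\be
\cA_{BP}=\inf_{0<\theta\le1}\ \limsup_{T\to\infty}\cA_T(\theta).
\ee
This is the accuracy that belief propagation reaches from an arbitrarily weak
bias toward the truth. Our result is the following.

\medskip
{\it Suppose $z\lambda^4>1$. For every $\epsilon>0$ there is a randomized
algorithm that runs in time $O(N+E)$ on every network with $N$ nodes and $E$
edges, and whose accuracy on the above model is at least $\cA_{BP}-\epsilon$
with probability $1-o(1)$ as $N\to\infty$.}
\medskip

Since $E\le zN$ with probability $1-o(1)$, the time is $O(N)$. The algorithm is
given $q,z,\lambda$, and the constant in its running time depends on these and
on $\epsilon$. The input is a set of adjacency lists. Arithmetic operations and
random draws have unit cost, as they do when one sweep of belief propagation is
counted as linear time.

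We need some notation. Let $e_a\in\mathbb{R}^q$ have components
$\delta_{ab}-1/q$, so that $e_a\cdot e_b=\delta_{ab}-1/q$ and $|e_a|<1$. For a
set $S$ of nodes, define the total and mean magnetizations
\be
M(S)=\sum_{i\in S}e_{\sigma_i},\qquad m(S)=M(S)/|S| .
\ee
The set $V$ of all nodes has $|M(V)|\le N^{3/5}$ with probability $1-o(1)$.
From now on we condition on any labels with this property. The number
$\cE(S,S')$ of edges between fixed disjoint sets then obeys
\begin{align}
\Ex\,\cE(S,S')&=\frac{z|S||S'|}{N}\bigl[1+q\lambda\,m(S)\cdot m(S')\bigr],
\nonumber\\
\mathrm{Var}\,\cE(S,S')&\le qz|S||S'|/N .
\label{edges}
\end{align}

Fix $y$ with $\lambda^{-4}<y<z$, and put
\be
w=(y\lambda^4)^{1/2}>1 .
\ee
Then $y\lambda^2>1$ and $y|\lambda|>1$ as well. In the proofs, $C$ and the
constants in $O(\cdot)$ depend only on $q,z,\lambda,y$. We use five further
constants, chosen in the order $T,\gamma,k,g,r_0$. The tolerance
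$\gamma\le1/(240q)$ is taken sufficiently small, and each integer sufficiently
large, given the earlier choices. Last, $N\to\infty$. We write
$\|X\|=(\Ex|X|^2)^{1/2}$.

{\it Symmetry Breaking---}
The algorithm keeps a set $U$ of unused nodes, initially $V$. Let
$s_t=\lceil ky^{t-1}\rceil$. A {\it probe of depth $r$} consists of a root and
layers $L_1,\dots,L_r$ with $|L_t|=s_t$, grown as follows.

First, remove a uniformly random candidate from $U$ and find its neighbors in
$U$. If there are exactly $k$, the candidate is the root and these neighbors
form $L_1$. Otherwise try again, up to $g$ times in all. If every trial fails,
the last candidate is the root and $L_1$ consists of $k$ random nodes of $U$.
Next, for $t=1,\dots,r-1$, let $B$ be the set of nodes of $U$ adjacent to
$L_t$. Take $L_{t+1}$ to be a uniformly random subset of $B$ of size $s_{t+1}$,
or of $U$ if $B$ is too small. Each layer is removed from $U$ as soon as it is
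chosen. We call $L_r$ the {\it tip}.

Put
\be
n_r=\lfloor Nw^{-r}/s_r\rfloor ,
\ee
and let $R$ be the largest $r$ with $n_r\ge\log\log N$. For
$r=R,R-1,\dots,r_0$, in this order, we grow $n_r$ probes of depth $r$.

We then label the probes. Two probes of depth $R$, with tips $L,L'$, are
declared alike if
\be
\label{first}
F(L,L')=\frac1q+\frac{1}{q\lambda^{2R+1}}
\left[\frac{N\cE(L,L')}{zs_R^2}-1\right]
\ee
exceeds $1/2$. Among all labelings of these $n_R$ probes, we take one that
contradicts the fewest declarations. Once depth $r$ has been labeled, let
$A^r_a$ be the union of the tips of depth $r$ labeled $a$. A probe of depth
$r-1$, with tip $L$, receives the label $a$ that maximizes
\be
\label{score}
F_a(L)=\frac{N\cE(L,A_a^r)}{z|L||A_a^r|} .
\ee
We continue down to depth $r_0$. If some $A_a^r$ is empty, the algorithm stops
and returns arbitrary labels.

We record some bounds on the sizes. For $k\ge y$ we have $s_r\ge y^r$, and
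$s_t\le2y^{t-r}s_r$ for $t\le r$. Hence $(wy)^R\le N$. Since $w^2<y$ and
$\lambda^{-4}<y$, this gives
\be
\label{Rbounds}
w^R\le N^{1/3},\qquad |\lambda|^R\ge N^{-1/4}.
\ee
The quantity $Nw^{-r}/s_r$ falls by a factor between $w$ and $w(y+1)$ when $r$
increases by one. So $R$ is of order $\log N$, $n_R=O(\log\log N)$, and
\be
\label{summable}
\sum_{r=r_0}^R 1/n_r\le C/n_R=o(1).
\ee
Take $r_0$ so large that $g\le s_r|\lambda|^r$ for $r\ge r_0$. A probe of depth
$r$ then removes at most $Cs_r$ nodes, and all probes of depth at least $r$
remove at most $CNw^{-r}$. By Eq.~(\ref{Rbounds}), $N^{3/5}\le Nw^{-r}$. Thus,
until the probes of depth $r$ are finished, we always have
\be
\label{delta}
N-|U|\le\delta_rN,\qquad |M(U)|\le\delta_rN,
\ee
where $\delta_r=Cw^{-r}$. In particular, $U$ never runs out.

This stage takes time $O(N+E)$. Storing $U$ as an array with position pointers
makes membership tests, deletions and random draws take constant time. Call a
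node {\it expanded} if it was a candidate or lies in a layer other than a tip.
The adjacency list of an expanded node is read once, during growth. That of a
tip node is read once, to count edges for Eq.~(\ref{first}) or (\ref{score}).
The exhaustive search takes time $O(q^{n_R}n_R^2)$, which is a power of
$\log N$.

The analysis rests on one observation. The growth depends only on pairs of
nodes of which at least one has been expanded. Given the history of the growth,
all other pairs are still joined independently with probabilities $p_{ab}$.
This applies to pairs between $U$ and a layer about to be expanded and, at the
end, to all pairs among the tips and $U$.

{\it Growth of the Probes---}
We show that the tip of a probe has magnetization close to $\lambda^re_a$,
where $a$ is the label of its root. This signal can be much smaller than the
fraction $\delta_r$ of nodes already removed, so we must track $M(U)$ more
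closely than in Eq.~(\ref{delta}).

Consider one step in a probe of depth $r$. Conditioning on the history just
before $L_t$ is expanded, we claim that
\begin{multline}
\label{step}
\|m(L_{t+1})-\lambda m(L_t)\|\\
\le C\left(\delta_r|m(L_t)|+\frac{|M(U)|}{N}+s_t^{-1/2}\right).
\end{multline}
To see this, write $m=m(L_t)$, $s=s_t$, and
$\Delta=\delta_r|m|+|M(U)|/N+1/N$. Put $x=zs/N\le z\delta_r$. For a node with
label $a$, the edge probabilities to $L_t$ sum to $x_a=x(1+q\lambda m_a)$. The
node is therefore adjacent to $L_t$ with probability
$x_a\psi(x_a)(1+O(1/N))$, where $\psi(x)=(1-e^{-x})/x$. Since $\log\psi$ is
Lipschitz, $\psi(x_a)=\psi(x)(1+O(\delta_r|m|))$. The number of nodes with
label $a$ in $U$ is $|U|/q+M_a(U)$. So the numbers $B_a$ of nodes with label
$a$ in $B$ are independent binomial variables with means
\be
\mu_a=|U|\,x\psi(x)\left(\frac1q+\lambda m_a\right)(1+O(\Delta)).
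\ee
Their total mean is $\mu=zs(1+O(\delta_r))$, and
$\mu_a/\mu=1/q+\lambda m_a+O(\Delta)$.

Now $s\le s_{t+1}\le(y+1/k)s$ and $y<z$. For large $k$ and $r_0$, Chebyshev's
inequality gives $\Pr(|B|<s_{t+1})\le C/s$, and this event contributes
$O(s^{-1/2})$ to the norm. Outside it, $|B|\ge s$ and
\be
\left|\frac{B_a}{|B|}-\frac{\mu_a}{\mu}\right|
\le\frac{|B_a-\mu_a|+\bigl||B|-\mu\bigr|}{s},
\ee
where the right side has norm $O(s^{-1/2})$. Sampling $s_{t+1}$ nodes from $B$
adds a further $O(s^{-1/2})$. This proves Eq.~(\ref{step}).

Next consider a whole probe of depth $r$. Condition on the history before it
starts, and assume that at this moment
\be
\label{balance}
|M(U)|\le N|\lambda|^r/r .
\ee
Let $\sigma$ be the label of the root and $Q$ the set of all nodes that the
probe removes. We claim that, for every label $a$ and every $t\le r$,
\begin{gather}
\Pr(\sigma=a)\ge 1/(2q),\label{root}\\
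D_t\equiv\|\lambda^{-t}m(L_t)-e_\sigma\|\le Ck^{-1/2},\label{Dt}\\
\|M(Q)\|\le Cs_r|\lambda|^r .\label{MQ}
\end{gather}

We start with the root. By Eq.~(\ref{delta}) and Poisson approximation, the
label of a candidate and its numbers of neighbors of each label are, given the
past, within total variation $O(\delta_r)$ of those of the root of the ideal
tree. In that tree the degree is Poisson$(z)$, independently of the label.
Choose $g$ so that $g$ independent Poisson$(z)$ draws all miss $k$ with
probability at most $1/k$, and then $r_0$ so that $g\delta_r\le1/k$. Up to an
error $O(1/k)$ in total variation, $\sigma$ is then uniform, and $m(L_1)$ is an
average of $k$ conditionally independent vectors with mean
$\sum_bP_{\sigma b}e_b=\lambda e_\sigma$. This gives Eq.~(\ref{root}), and
Eq.~(\ref{Dt}) for $t=1$.

Suppose inductively that $D_1,\dots,D_t\le1$. Then
$\|m(L_j)\|\le2|\lambda|^j$ for $j\le t$. The total magnetization of the nodes
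removed so far by this probe has norm at most
\be
\label{removed}
g+\sum_{j\le t}2s_j|\lambda|^j\le Cs_r|\lambda|^r ,
\ee
because $y|\lambda|>1$. As $s_r\le Nw^{-r}$, the current set $U$ has
$\|M(U)\|\le CN|\lambda|^r/r$. Equation~(\ref{step}) and the triangle
inequality now give
\be
D_{t+1}\le D_t+C\left(\delta_r+\frac{|\lambda|^{r-t}}{r}
+\frac{(y\lambda^2)^{-t/2}}{\sqrt k}\right).
\ee
Summing over the steps, $D_{t+1}\le C(k^{-1/2}+r\delta_r+1/r)$. For large $r_0$
this is at most $Ck^{-1/2}$, which is below $1$ for large $k$. This closes the
induction and proves Eq.~(\ref{Dt}). Equation~(\ref{removed}) with $t=r$ proves
Eq.~(\ref{MQ}).

Finally, consider all the probes together. For a probe of depth $r$, define
$d=|\lambda^{-r}m(L_r)-e_\sigma|$. We claim that, with probability $1-o(1)$,
the following hold for all $r$:

(a) Eq.~(\ref{balance}) holds before and after every probe of depth $r$;

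(b) each label is the root label of at least $n_r/(3q)$ probes of depth $r$;

(c) the sum of $d$ over these probes is at most $\gamma^2n_r$.

To prove this, stop the growth if Eq.~(\ref{balance}) fails at the start of a
probe. For each probe grown before the stop, take the variables $d$,
$|M(Q)|/(s_r|\lambda|^r)$, and the $q$ indicators of the root label. Their
conditional second moments are bounded, by Eqs.~(\ref{Dt}) and (\ref{MQ}).
Subtract their conditional means and sum over the probes of depth $r$. Each sum
is a martingale with variance $O(n_r)$, and so exceeds $\gamma^2n_r/2$ in
absolute value with probability $O(\gamma^{-4}/n_r)$. By Eq.~(\ref{summable}),
with probability $1-o(1)$ this happens for no $r$.

On that event, the probes of any depth $j$ contribute at most
$Cn_js_j|\lambda|^j\le CN(|\lambda|/w)^j$ to $|M(U)|$. Before or after any
probe of depth $r$, therefore,
\be
|M(U)|\le N^{3/5}+CN(|\lambda|/w)^r\le N|\lambda|^r/r ,
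\ee
where we used Eq.~(\ref{Rbounds}) and took $r_0$ large. The growth is never
stopped, and (a) holds. Then (b) follows from Eq.~(\ref{root}), and (c) follows
from Eq.~(\ref{Dt}) once $Ck^{-1/2}\le\gamma^2/2$.

{\it Comparison of the Probes---}
Condition on a growth history that obeys (a)--(c). Call a probe {\it good} if
$d\le1/20$. By (c), at most $20\gamma^2n_r$ probes of depth $r$ are not good.
We show that, with probability $1-o(1)$ and after one global renaming of the
communities, at most $\gamma n_r$ probes of each depth $r$ receive a label
different from that of their root. We use repeatedly that if $u,v$ are within
$1/20$ of $e_a,e_b$, then $u\cdot v$ is within $1/8$ of $\delta_{ab}-1/q$.

Begin at depth $R$, and write $n=n_R$. For good probes with root labels $a,b$,
Eq.~(\ref{edges}) shows that $F(L,L')$ has mean within $1/8$ of $\delta_{ab}$.
Since $N\le2nw^Rs_R$, its variance is at most
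\be
\frac{CN}{s_R^2\lambda^{4R}}\le\frac{Cnw^R}{(y\lambda^4)^R}=Cnw^{-R}.
\ee
As $n^3w^{-R}\to0$, all declarations about pairs of good probes are correct
with probability $1-o(1)$. The true labeling then contradicts at most
$20\gamma^2n^2$ declarations, and hence so does the chosen labeling. Thus there
are at most $40\gamma^2n^2$ pairs that one of the two labelings puts together
and the other separates.

Let $\nu_a\ge n/(3q)$ be the number of probes with root label $a$. Let $f(a)$
be the most common assigned label among them, and let $\kappa_a$ be the number
of them not assigned $f(a)$. The chosen labeling separates at least
$\nu_a\kappa_a/2$ of their pairs. Hence
\be
\sum_a\kappa_a\le240q\gamma^2n\le\gamma n .
\ee
If $f(a)=f(b)$ for some $a\ne b$, the chosen labeling would wrongly join at
least $(n/4q)^2>40\gamma^2n^2$ pairs. So $f$ is a permutation. We rename the
true communities so that it is the identity, which proves the claim at depth
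$R$.

Now suppose the claim holds at depth $r$. By (b), at least $n_r/(4q)$ probes
carry each label. Using (c), and charging $2$ for each mislabeled probe, we
obtain
\begin{gather}
|A_a^r|\ge Nw^{-r}/(8q),\nonumber\\
|\lambda^{-r}m(A^r_a)-e_a|\le4q(\gamma^2+2\gamma)\le12q\gamma .
\label{anchors}
\end{gather}
The last quantity is at most $1/20$. Let $L$ be the tip of a good probe of
depth $r-1$ with root label $b$. Its pairs with the sets $A_a^r$ have played no
part so far. By Eq.~(\ref{edges}),
\be
\Ex F_a(L)=1+q\lambda^{2r}\,
\frac{m(L)}{\lambda^{r-1}}\cdot\frac{m(A_a^r)}{\lambda^r}.
\ee
The mean of $F_b$ therefore exceeds that of every other score by at least
$3q\lambda^{2r}/4$, whatever the sign of $\lambda$. On the other hand,
\be
\label{key}
\mathrm{Var}\,F_a(L)\le\frac{Cw^r}{s_{r-1}}
\le C\Bigl(\frac wy\Bigr)^r=C\lambda^{4r}w^{-r}.
\ee
So the probe is mislabeled with probability at most $Cw^{-r}\le\gamma/4$.
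Different probes use disjoint pairs, and their errors are independent. The
number of mislabeled good probes thus exceeds $\gamma n_{r-1}/2$ with
probability $O(\gamma^{-1}/n_{r-1})$. The probes that are not good add at most
$20\gamma^2n_{r-1}\le\gamma n_{r-1}/2$ errors. The claim passes to depth $r-1$,
and the failure probabilities sum to $o(1)$ by Eq.~(\ref{summable}).

{\it Belief Propagation---}
From here on, $r=r_0$ is a constant and $A_a=A_a^{r_0}$. We condition on
everything so far, and may assume Eqs.~(\ref{delta}), (\ref{balance}) and
(\ref{anchors}). The pairs within $U$, and between $U$ and the $A_a$, are still
unexamined. We use them to produce noisy labels whose law is close to
Eq.~(\ref{channel}), with a known value of $\theta$.

To define that value, let $Z_t$ be generation $t$ of the ideal tree. Given
$Z_t$, the numbers of nodes with each label $b$ in $Z_{t+1}$ are independent
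Poisson variables with means
\be
\label{poisson}
z\bigl(|Z_t|/q+\lambda M_b(Z_t)\bigr).
\ee
Hence $W_t=M(Z_t)/(z\lambda)^t$ is a martingale, the one studied by Kesten and
Stigum \cite{ks}, and
\be
\label{increments}
\Ex|W_{t+1}-W_t|^2\le(z\lambda^2)^{-t-1}.
\ee
It converges in mean square to a vector $W$, whose mean is $e_a$ when the root
has label $a$. Put
\be
\phi_b(x)=\exp(\beta x_b)\Big/\sum_c\exp(\beta x_c).
\ee
By symmetry, $\Ex[\phi_b(W)\mid a]$ has the form of Eq.~(\ref{channel}) for
some $\theta<1$. The components of $W$ sum to zero, so
$\phi_b(W)=1/q+\beta W_b/q+O(\beta^2|W|^2)$, and
$\theta=\beta/q+O(\beta^2)$. Fix $\beta>0$ small enough that $\theta>0$. Both
numbers depend only on $q,z,\lambda$ and are built into the algorithm. Choose
$T\ge1$ with $\cA_T(\theta)\ge\cA_{BP}-\epsilon/4$.

The remaining steps take place in the network induced on $U$, in which
$\partial i$ denotes the neighbors of $i$. Give each node the field
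\be
h_i(a)=\frac{N\cE(\{i\},A_a)}{z|A_a|}-1 .
\ee
On each directed edge set $h^0_{ij}=h_i$, and perform $r$ linear sweeps
\be
h^{t+1}_{ij}=\sum_{l\in\partial i\setminus j}h^t_{li}.
\ee
Draw independent labels $\xi_{ij}$ with probabilities $\phi(X_{ij})$, where
\be
X_{ij}=\frac{h^r_{ij}}{q\lambda^{r+1}(z\lambda)^r}.
\ee
Set $p^0_{ij}(a)=\theta\delta_{a,\xi_{ij}}+(1-\theta)/q$. With
$\exp(J)=p_{in}/p_{out}$, perform $T-1$ sweeps of
\be
\label{bp}
p^{t+1}_{ij}(a)\propto\prod_{l\in\partial i\setminus j}
\bigl[\exp(J)p^t_{li}(a)+1-p^t_{li}(a)\bigr],
\ee
normalizing the sum over $a$ to one. These are the equations of
\cite{hastings} without the mean-field term. Node $i$ receives the label that
maximizes the same product taken over all of $\partial i$, with $t=T-1$. Nodes
outside $U$ receive arbitrary labels. A sweep takes time $O(N+E)$, since we can
form the full sum or product at each node and then remove one term. The number
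of sweeps is fixed, so the whole algorithm takes time $O(N+E)$.

It remains to find the accuracy. The output at a node depends only on its
neighborhood of radius $T+r$ in $U$, on the fields there, and on independent
random draws. The standard coupling of a neighborhood of fixed radius to a
branching process \cite{mns15,blm} replaces this neighborhood, with error
$o(1)$ in total variation, by a {\it depleted tree}. In this tree the root
label is that of a uniform node of $U$, and the offspring means are
$\rho_bzP_{ab}$, where
\be
\rho_b=\frac{|U|}{N}+\frac{qM_b(U)}{N}=1+O(\delta_r).
\ee
The neighborhoods of two random nodes couple to independent copies. The errors
are uniform in the conditioning, since all offspring means are bounded. The
fields are independent given the tree and its labels, and the law of $h_i$
depends only on $\sigma_i$.

Consider a message $X_{ij}$. Let $i$ have label $a$, and let $Z'_t$ be the
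descendants of $i$ after $t$ generations, away from $j$. Put
$W'_t=M(Z'_t)/(z\lambda)^t$. We have $\rho_b\le1+o(1)$, because $U\subset V$,
and so $\Ex|Z'_t|\le2z^t$ for $t\le r$. The message $h^r_{ij}$ is the sum of
the fields on $Z'_r$. By Eqs.~(\ref{edges}) and (\ref{anchors}), $h_l(b)$ has
mean $q\lambda\,e_{\sigma_l}\cdot m(A_b)$ and variance at most $Cw^r$. Given
the labeled tree, the mean of $X_{ij}$ is thus within $C\gamma|W'_r|$ of
$W'_r$. The mean square fluctuation about this conditional mean is at most
\be
\label{key2}
\frac{Cz^rw^r}{\lambda^{2r}(z\lambda)^{2r}}
=C\Bigl(\frac{w}{z\lambda^4}\Bigr)^r\le Cw^{-r}.
\ee

We next compare $W'_r$ with $W$. In the depleted tree, the mean in
Eq.~(\ref{poisson}) is multiplied by $\rho_b$. So, given $Z'_t$, the mean of
$M(Z'_{t+1})$ is
\be
\frac{|U|}{N}z\lambda M(Z'_t)+O\!\left(|Z'_t|\frac{|M(U)|}{N}\right),
\ee
and its variance is $O(|Z'_t|)$. With Eq.~(\ref{balance}), this gives
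\begin{multline}
\Ex|W'_{t+1}-W'_t|\\
\le C\left(\delta_r\Ex|W'_t|+\frac{|\lambda|^{r-t}}{r}
+(z\lambda^2)^{-t/2}\right).
\end{multline}
Since $r\delta_r\le C$ and $|W'_0|<1$, iteration shows that $\Ex|W'_t|\le C$
for $t\le r$. Summing from any $t_0\le r$ then yields
\be
\label{tail}
\Ex|W'_r-W'_{t_0}|\le C\bigl(r\delta_r+1/r+(z\lambda^2)^{-t_0/2}\bigr).
\ee
Take $t_0=\lfloor r\log w/(2\log z)\rfloor$. The first $t_0$ generations of the
depleted and ideal trees can be coupled to agree, except with probability
$Cz^{t_0}\delta_r\le Cw^{-r/2}$. Also $\|W-W_{t_0}\|\le C(z\lambda^2)^{-t_0/2}$
by Eq.~(\ref{increments}). All these errors vanish as $r=r_0$ grows, and $\phi$
is bounded and Lipschitz. For large $r_0$ we conclude that
\be
\label{close}
\Bigl|\Pr(\xi_{ij}=b\mid\sigma_i=a)-\theta\delta_{ab}
-\frac{1-\theta}{q}\Bigr|\le C\gamma .
\ee

Now consider the output at the root. The labels $\xi$ sent inward from
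generation $T$ depend on disjoint subtrees, so they are independent given the
first $T$ labeled generations. Those generations agree with the ideal tree
except with probability $Cz^T\delta_r$. By Eq.~(\ref{close}), the labels $\xi$
can then be coupled to exact draws from Eq.~(\ref{channel}), except with
probability $Cz^T\gamma$. In that ideal experiment, Eq.~(\ref{bp}) computes the
posterior of the root. A random node of $U$ is therefore labeled correctly with
probability at least
\be
\cA_T(\theta)-Cz^T(\gamma+\delta_r)-o(1).
\ee
Since two random nodes are asymptotically independent, the fraction of correct
labels in $U$ has variance $o(1)$. Choose $\gamma$, and later $r_0$, so that
$Cz^T(\gamma+\delta_r)\le\epsilon/4$ and $\delta_r\le\epsilon/4$. The nodes
outside $U$ cost at most $\delta_r$, so the accuracy is at least
$\cA_{BP}-\epsilon$ with probability $1-o(1)$. This completes the proof.

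{\it Applications---}
We first check that $\cA_{BP}$ is better than a random guess. On the ideal
tree, let the noisy labels have any strength $\theta'>0$, and form
\be
Y_T=\frac{1}{\theta'(z\lambda)^T}\sum_{i\in Z_T}e_{\xi_i}.
\ee
Then $\Ex|Y_T-W_T|^2\le\theta'^{-2}(z\lambda^2)^{-T}$, so $Y_T\to W$ in mean
square. We may guess the root label by drawing from $\phi(Y_T)$. We may also
take the largest component of $Y_T$, which gives the root label $a$ whenever
$|Y_T-e_a|^2<1/2$. By Eq.~(\ref{increments}),
$\Ex|W-e_a|^2\le1/(z\lambda^2-1)$. The most likely label does at least as well
as either guess, so
\be
\label{lower}
\cA_{BP}\ge\max\left\{\frac1q+\theta\,\frac{q-1}{q},\
1-\frac{2}{z\lambda^2-1}\right\}.
\ee

Known results show that this accuracy often cannot be improved. No estimator,
whatever its running time, has expected accuracy above
$\lim_T\cA_T(1)+o(1)$ \cite{mns16,cs,gp}. For $q=2$, Yu and Polyanskiy
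\cite{yp} proved that $\lim_T\cA_T(\theta)$ is the same for all
$0<\theta\le1$. Gu and Polyanskiy \cite{gp} proved the same for any $q$ when
$z\lambda^2>1+C_0\max(\lambda,1/q)\log q$, with $C_0$ an absolute constant. In
our range, $z\lambda^2>\sqrt z$. {\it The algorithm is therefore within
$\epsilon$ of the optimal accuracy throughout $z\lambda^4>1$ if $q=2$, and also
for any $q$ if $z\ge(1+C_0\log q)^2$.}

The proof used only that $|M(V)|\le N^{3/5}$, so it also covers groups of
exactly equal size. The four groups test has $q=4$ and $z=16$, and the mean
number of links within a community is $z_{in}=4+12\lambda$. Large networks with
these parameters are solved in linear time for $z_{in}>10$. For comparison,
$z\lambda^2>1$ corresponds to $z_{in}>7$.

The result extends to denser networks, where the time becomes smaller than the
size of the input. Fix $\lambda\ne0$ and let $z\to\infty$ with $N$ at any rate.
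Keeping each edge with probability $z_0/z$ gives our model with mean degree
$z_0$. If the adjacency lists are stored as arrays, this takes expected time
$O(z_0N)$: we jump through them with geometric step lengths, and keep the
sampled entries $(i,j)$ with $i<j$. By Eq.~(\ref{lower}), a large constant
$z_0$ then gives accuracy $1-\epsilon$ in expected time $O(N)$.

{\it Discussion---}
We have shown that for $z\lambda^4>1$ the exponent $\alpha$ in the running time
can be taken to be zero, with arbitrarily small loss of accuracy. The
logarithmic distance across the network must still be covered, but only the
deepest probes cover it, and they contain a vanishing fraction of the nodes.

The fourth power enters through Eqs.~(\ref{key}) and (\ref{key2}). The tips of
depth $r$ fill a fraction $w^{-r}$ of the network, so a new tip has about
$(y/w)^r$ edges to them. Each of these edges carries a signal $\lambda^{2r}$,
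and the comparison succeeds if $(y\lambda^4/w)^r$ is large. The total cost is a
convergent series only if $w>1$. For $1<z\lambda^2\le\sqrt z$ these
requirements conflict. We have no improvement on $O(N\log N)$ in that range,
and we do not claim that none is possible.

Two other limitations remain. The algorithm is given $z$ and $\lambda$, and it
would be useful to learn them during the cascade. Also, the result is
asymptotic. Its constants grow as $\epsilon\to0$ or $z\lambda^4\to1$, and we
have made no numerical tests, so we claim no speedup on networks as small as
those of \cite{hastings}.

\end{document}
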